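\documentclass{article}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openp}[theorem]{Open Problem}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{Im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\dg}{\deg_{alg}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A logarithmic degree bound for crooked functions in odd dimension and the algebraic degree of the ortho-derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
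\maketitle

\begin{abstract}
A function $F \colon \F_2^n \to \F_2^n$ is crooked if each of its derivatives in a nonzero direction has an affine hyperplane as its image, and its ortho-derivative $\pi_F$ records the normal vectors of these hyperplanes.
Carlet and Thornburgh proved that if the quadratic components of $F$ form a space of dimension $k$, then at least $2^n-2^{n-k}$ components of $\pi_F$ have the largest possible algebraic degree, $n-2$.
We obtain lower bounds that require no quadratic component.
For odd $n$, we prove that every crooked function has algebraic degree at most $2+2\log_2(n-k+1)$, and that \emph{every} nonzero component of $\pi_F$ has algebraic degree at least $n-2-2\log_2(n-k+1)$.
The case $k=n$ is Gorodilova's conjecture, while for $k=0$ the bound on the degree of $F$ replaces the classical bound $\frac{n-1}{2}$ by a logarithmic one.
For even $n$, all but at most $2^{n/2}$ components of $\pi_F$ have degree $n-O(\log n)$, and there is no nonzero exception if $F$ has the classical Walsh spectrum.
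We also show that $\pi_F$ has degree exactly $n-2$ for any cubic crooked function in odd dimension.
Finally, we answer a question of Carlet and Thornburgh for all quadratic APN functions in odd dimension: every nonzero component of $\pi_F^{-1}$ has algebraic degree exactly $\frac{n-1}{2}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \textit{$(n,n)$-function} is a map $F \colon \F_2^n \to \F_2^n$.
Its \textit{components} are the Boolean functions $b \cdot F$ with $b \in \F_2^n$, and its \textit{derivatives} are the maps $D_aF(x)=F(x)+F(x+a)$.
It is \textit{almost perfect nonlinear} (APN) if $D_aF$ is $2$-to-$1$ for all $a \neq 0$, and \textit{crooked} if $\im(D_aF)$ is an affine hyperplane for all $a \neq 0$ \cite{BF,Kyu}.
The \textit{ortho-derivative} $\pi_F$ of a crooked function sends $0$ to $0$, and sends $a\neq 0$ to the only nonzero vector $b$ for which $b \cdot D_aF$ is constant.

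Quadratic APN functions are crooked, and it is a long-standing question whether there are any other crooked functions.
There are none among monomials \cite{Kyu} or binomials \cite{BK}.
Without an assumption on the shape of $F$, the best bound on its algebraic degree that we know of is $\lfloor n/2 \rfloor$, for $n \geq 4$.
It holds because the components of $F$ are partially-bent, so that Rothaus' bound for bent functions \cite{Rot} applies.

Gorodilova \cite{Gor} conjectured that all nonzero components of $\pi_F$ have algebraic degree $n-2$ when $F$ is a quadratic APN function and $n \geq 4$.
Couvreur, Canteaut and Perrin \cite{CCP} proved the upper bound.
Carlet and Thornburgh recently settled the conjecture, in the following more general form.

\begin{theorem}[{\cite[Proposition 4.2 and Corollary 4.9]{CT}}]\label{thm:CT}
Let $n \geq 4$, let $F$ be a crooked $(n,n)$-function, and let $k$ be the dimension of the space of those $b$ for which $b \cdot F$ is quadratic.
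Then $\dg(\pi_F) \leq n-2$, and at least $2^n-2^{n-k}$ components of $\pi_F$ have algebraic degree $n-2$.
\end{theorem}

This gives no lower bound for the remaining $2^{n-k}-1$ nonzero components, and none at all if $k=0$.
Our first main result (Theorem~\ref{thm:odd}) covers all components of all crooked functions in odd dimension: for every $v \neq 0$,
\[
n-2-2\log_2(n-k+1) \;\leq\; \dg(v \cdot \pi_F) \;\leq\; n-2 .
\]
The two sides agree when $F$ is quadratic.
We deduce the lower bound from a restriction on $F$ itself, namely
\[
\dg(F) \leq \min\set{1+2\log_2(n+1),\; 2+2\log_2(n-k+1)} \qquad (n \text{ odd}).
\]
This is smaller than $\frac{n-1}{2}$ for all odd $n \geq 21$.

The tool behind it is a general statement on linear structures (Theorem~\ref{thm:structures}).
If a constant proportion of all directions are linear structures of functions of degree $d$ from a linear space $\mathcal F$, then $\dim \mathcal F$ is at least a constant times $2^{d/2}$.
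To prove this, we restrict to a random subspace of dimension $d+1$, where the weights of the derivatives modulo $8$ define many linearly independent quadratic forms on $\mathcal F$.

For even $n$, the same tool shows that at least $2^n-2^{n/2}$ components of $\pi_F$ have degree at least $n-2-2\log_2(n+1)$.
If all nonzero components of $F$ are bent or semi-bent, then all nonzero components of $\pi_F$ have degree at least $n-3-2\log_2(n+1)$ (Theorem~\ref{thm:even}).
For cubic crooked functions with $n-k$ odd, we raise the count in Theorem~\ref{thm:CT} to $2^n-2^{n-k-1}$ (Theorem~\ref{thm:cubic}).

We do not prove that every nonzero component of $\pi_F$ has degree exactly $n-2$ for every crooked function, and this remains open.
Also, like the case $k<n$ of Theorem~\ref{thm:CT}, the results above constrain non-quadratic crooked functions, of which no example is known.

Our second main result concerns the known ones.
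For odd $n \geq 5$, the ortho-derivative is a permutation, and Carlet and Thornburgh showed that $\dg(\pi_F^{-1}) \leq \frac{n-1}{2}$.
They asked whether every nonzero component of $\pi_F^{-1}$ attains this bound \cite[Open Problem 5.7]{CT}.
In Theorem~\ref{thm:inverse}, we prove that this is so for every quadratic APN function.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Car} for background.
Throughout, ``$\cdot$'' is the standard inner product, $[n]=\set{1,\dots,n}$, and sums of values of Boolean or vectorial functions are computed over $\F_2$.
The Hamming weight of a Boolean function $f$ is $\wt(f)$, and the degree of its algebraic normal form (ANF) is $\dg(f)$.
We call $f$ \textit{quadratic} if $\dg(f) \leq 2$ and \textit{cubic} if $\dg(f) \leq 3$.
The degree of a vectorial function is the largest degree of its components.

An $n$-variable Boolean function has odd weight if and only if it has degree $n$.
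Hence
\begin{equation}\label{eq:duality}
\sum_{x \in \F_2^n} f(x)g(x)=1 \quad \Longrightarrow \quad \dg(f)+\dg(g) \geq n .
\end{equation}
Moreover, $\dg(f) \leq n-2$ if and only if $\sum_x f(x)g(x)=0$ for all affine $g$.

If $d \geq 1$ and $\dg(f) \leq d$, then $D_{u_1}\cdots D_{u_d}f$ is a constant, which we denote by $\Phi_f(u_1,\dots,u_d)$.
The map $\Phi_f$ is an alternating $d$-linear form, and it is nonzero if and only if $\dg(f)=d$.
A vector $a$ is a \textit{linear structure} of $f$ if $D_af$ is constant.
If $a$ is a linear structure and $d \geq 2$, then $\Phi_f$ vanishes whenever one of its arguments is $a$, so it is a form on the quotient by $\langle a \rangle$.

We next recall some facts about a crooked function $F$, see \cite{Kyu}.
For $a \neq 0$, the map $D_aF$ is $2$-to-$1$ onto an affine hyperplane.
Thus, for $b \neq 0$, the function $D_a(b \cdot F)$ is constant if $b=\pi_F(a)$ and balanced otherwise.
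The space of linear structures of $b \cdot F$ is therefore
\[
\E_b=\set{0} \cup \set{a : \pi_F(a)=b},
\]
and these spaces intersect pairwise in $\set{0}$.
Expanding the square gives
\[
\Big(\sum_x (-1)^{b \cdot F(x)+u \cdot x}\Big)^2=2^n\sum_{a \in \E_b}(-1)^{D_a(b \cdot F)+u \cdot a} \in \set{0,\,2^{n+\dim \E_b}},
\]
and the nonzero value is attained for some $u$.
Consequently $\dim \E_b \equiv n \pmod 2$.
If $n$ is odd, every $\E_b$ is nontrivial, so $\pi_F$ is a permutation and $\dim \E_b=1$ for all $b \neq 0$.
If $n$ is even, $b \cdot F$ is \textit{bent} when $\dim \E_b=0$ and \textit{semi-bent} when $\dim \E_b=2$.
We say that $F$ has the \textit{classical Walsh spectrum} if no other dimension occurs.

\section{Linear structures of Boolean functions of high degree}\label{sec:structures}

This section does not involve crooked functions.
We first record a known estimate, which comes from the minimum distance of the binary Grassmann codes (see \cite{Nog}).

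\begin{lemma}\label{lem:alternating}
Let $\Phi$ be a nonzero alternating $d$-linear form on $\F_2^n$, and let $u_1,\dots,u_d$ be independent and uniformly random.
Then $\Phi(u_1,\dots,u_d)=1$ with probability at least $\prod_{i=1}^d(1-2^{-i})$, which exceeds $\frac{2}{7}$.
\end{lemma}
\begin{proof}
Choose $e_1,\dots,e_d$ with $\Phi(e_1,\dots,e_d)=1$.
The vectors $u$ for which $\Phi(u,\cdot,\dots,\cdot)$ is the zero form constitute a subspace meeting $\langle e_1,\dots,e_d\rangle$ only in $0$.
So $\Phi(u_1,\cdot,\dots,\cdot)$ is nonzero with probability at least $1-2^{-d}$, and the bound follows by induction on $d$.
Finally, $\prod_{i \geq 1}(1-2^{-i}) \geq \frac{315}{1024}\big(1-\sum_{i \geq 5}2^{-i}\big)=\frac{4725}{16384}>\frac27$.
\end{proof}

The next lemma is the key step.
Its proof combines the classical half-weight quadratic form on even-weight vectors with a dimension count in the style of \cite{BaFr}.

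\begin{lemma}\label{lem:local}
Let $e \geq 2$, and let $U$ be an $\F_2$-vector space of dimension $e+1$.
Let $\mathcal F$ be a linear space of Boolean functions on $U$ of degree at most $e$, having dimension at most $r$ modulo affine functions.
Let $Z$ be the set of nonzero $a \in U$ that are linear structures of some $f \in \mathcal F$ of degree exactly $e$.
Then $|Z| \leq \binom{r+1}{2}+1$.
\end{lemma}
\begin{proof}
Fix a nonzero $z \in U$.
For $f \in \mathcal F$, the derivative $D_zf$ induces a function $g$ of degree at most $e-1$ on the $e$-dimensional space $U/\langle z \rangle$.
Hence $\wt(g)$ is even, and we may define
\[
q_z(f)=\tfrac12\wt(g) \bmod 2=\tfrac14\wt(D_zf) \bmod 2 .
\]
Let $g'$ be induced in the same way by $f' \in \mathcal F$.
From $\wt(g+g')=\wt(g)+\wt(g')-2\wt(gg')$ we get
\[
q_z(f+f')=q_z(f)+q_z(f')+\sum_{x \in U/\langle z \rangle}g(x)g'(x).
\]
The last term is bilinear in $(f,f')$, so $q_z$ is a quadratic form on $\mathcal F$.
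If $f'$ is affine, then $g'$ is constant, and the last two terms vanish because $4$ divides $2^e$ and $\wt(g)$ is even.
So $q_z$ is a quadratic form on the quotient of $\mathcal F$ by its affine members.
The forms $q_z$ therefore span a space of dimension at most $\binom{r+1}{2}$.

For each $a \in Z$, choose $f_a \in \mathcal F$ of degree $e$ having $a$ as a linear structure.
Since $\wt(D_af_a) \in \set{0,2^{e+1}}$, we have $q_a(f_a)=0$.
Now let $z \notin \set{0,a}$, and complete $a,z$ to a basis $a,z,u_2,\dots,u_e$ of $U$.
The function $D_zf_a$ is invariant under translation by $z$, and also by $a$ because $D_af_a$ is constant.
Thus $\frac14\wt(D_zf_a)$ is the weight of its restriction to $\langle u_2,\dots,u_e\rangle$, and
\[
q_z(f_a)=\sum_{x \in \langle u_2,\dots,u_e\rangle}D_zf_a(x)=\Phi_{f_a}(z,u_2,\dots,u_e).
\]
Here $\Phi_{f_a}$ is a nonzero alternating $e$-linear form on the $e$-dimensional space $U/\langle a \rangle$, so it takes the value $1$ on every basis of that space.
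Hence $q_z(f_a)=1$.

We have shown that the matrix $(q_z(f_a))_{z,a \in Z}$ is the sum of the identity matrix and the all-one matrix.
Its rank is at least $|Z|-1$, and it is at most $\binom{r+1}{2}$ by the first paragraph.
\end{proof}

We pass to functions in any number of variables by taking random derivatives and a random restriction.

\begin{theorem}\label{thm:structures}
Let $1 \leq j<d$ be integers.
Let $\mathcal F$ be a linear space of $n$-variable Boolean functions, of dimension $r$ modulo the functions of degree at most $j$.
Let $N_d$ be the number of nonzero $a \in \F_2^n$ that are linear structures of some $f \in \mathcal F$ of degree exactly $d$.
Then
\[
N_d \leq (r+1)^2\,2^{j-d-1}\,(2^n-1).
\]
\end{theorem}
\begin{proof}
We may assume $N_d>0$.
Then $r \geq 1$, and $d \leq n-1$ because a quotient $\F_2^n/\langle a\rangle$ carries a nonzero alternating $d$-linear form.
Put $e=d-j+1$, so that $2 \leq e \leq n-1$.
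Choose vectors $y_1,\dots,y_{j-1} \in \F_2^n$ and an $(e+1)$-dimensional linear subspace $U \subseteq \F_2^n$, independently and uniformly at random.
The space
\[
\mathcal F'=\set{(D_{y_1}\cdots D_{y_{j-1}}f)|_U : f \in \mathcal F,\ \dg(f) \leq d}
\]
consists of functions of degree at most $e$.
Functions $f$ of degree at most $j$ give affine functions, so $\mathcal F'$ has dimension at most $r$ modulo affine functions.
Let $Z \subseteq U$ be the set attached to $\mathcal F'$ in Lemma~\ref{lem:local}.

Let $a$ be one of the vectors counted by $N_d$, and let $f \in \mathcal F$ be a function of degree $d$ with linear structure $a$.
We have $a \in U$ with probability $\frac{2^{e+1}-1}{2^n-1}$.
In that case $a$ is a linear structure of $(D_{y_1}\cdots D_{y_{j-1}}f)|_U$.
This function has degree $e$ if
\begin{equation}\label{eq:good}
\Phi_f(y_1,\dots,y_{j-1},u_1,\dots,u_e)=1
\end{equation}
for a basis $a,u_1,\dots,u_e$ of $U$.
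A uniformly random $U$ containing $a$ is obtained by choosing $u_1,\dots,u_e$ uniformly, conditioned on $a,u_1,\dots,u_e$ being linearly independent.
This independence is implied by \eqref{eq:good}, so conditioning on it can only increase the probability of \eqref{eq:good}.
By Lemma~\ref{lem:alternating},
\[
\Pr[a \in Z] \geq \frac27 \cdot \frac{2^{e+1}-1}{2^n-1} \geq \frac{2^{e-1}}{2^n-1}=\frac{2^{d-j}}{2^n-1},
\]
where we used $2^{e+1}-1 \geq \frac78\, 2^{e+1}$.
Summing over $a$ and applying Lemma~\ref{lem:local} yields
\[
N_d\,\frac{2^{d-j}}{2^n-1} \leq \mathbb{E}|Z| \leq \binom{r+1}{2}+1 \leq \frac{(r+1)^2}{2}. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
The factor $(r+1)^2$ has the right order of magnitude.
Let $n \geq 4$ be even, let $S$ be the union of two complementary subspaces of dimension $\frac n2$, and let $\mathcal F$ consist of the Boolean functions supported on $S$.
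Every nonzero $a$ is a sum $s+s'$ with $s,s' \in S$, and it is then a linear structure of the indicator of $\set{s,s'}$, which has degree $n-1$.
So $N_{n-1}=2^n-1$.
Since $r+1 \leq 2^{n/2+1}$, the bound of Theorem~\ref{thm:structures} with $j=1$ is at most $8(2^n-1)$.
\end{remark}

\section{On the algebraic degrees of a crooked function and of its ortho-derivative}\label{sec:degrees}

In this section, $n \geq 3$ and $F$ is a crooked $(n,n)$-function.
For real $j \geq 1$, let
\[
\Q_j=\set{b \in \F_2^n : \dg(b \cdot F) \leq j} \quad \text{and} \quad r_j=n-\dim \Q_j .
\]
We keep the notation $k=\dim \Q_2$.

We start with an identity linking $F$ and $\pi_F$.
It is a reformulation of the argument of \cite[Section 4]{CT}, which rests on counting the $2$-dimensional subspaces over which $F$ has a given sum.
That this count is odd is due to Mihaila and Thornburgh \cite{MT}.
We include a short direct proof.

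\begin{lemma}\label{lem:identity}
We have $\dg(\pi_F) \leq n-2$, and for all $v \in \F_2^n$,
\begin{equation}\label{eq:identity}
\sum_{a \in \F_2^n}(v \cdot \pi_F(a))\,F(a)=v .
\end{equation}
In particular, $\sum_a \pi_F(a) \cdot F(a)=n \bmod 2$.
\end{lemma}
\begin{proof}
For $v \neq 0$, let $A_v=\set{a \neq 0 : v \cdot \pi_F(a)=0}$, and let $\mathcal S_v$ be the set of $2$-dimensional linear subspaces $E$ with $\sum_{x \in E}F(x)=v$.
The members of $\mathcal S_v$ containing a given $a \neq 0$ are the spaces $\langle a,y\rangle$ with $D_aF(y)=D_aF(0)+v$.
There is exactly one such space if $a \in A_v$, and there is none otherwise.
So the sets $E \setminus \set{0}$, $E \in \mathcal S_v$, partition $A_v$.
For every function $G \colon \F_2^n \to \F_2^n$ with $G(0)=0$, it follows that
\begin{equation}\label{eq:partition}
\sum_a (v \cdot \pi_F(a))\,G(a)=\sum_a G(a)+\sum_{E \in \mathcal S_v}\sum_{a \in E}G(a).
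\end{equation}

Put $s=\sum_a \pi_F(a)$, so that $|\mathcal S_v| \equiv |A_v| \equiv 1+v \cdot s \pmod 2$.
Note that $\sum_a F(a)$ is the sum of the elements of the image of a derivative in a nonzero direction.
This image is an affine space of dimension at least $2$, so the sum is $0$.
Taking $G=F+F(0)$ in \eqref{eq:partition} therefore gives
\[
\sum_a (v \cdot \pi_F(a))\,(F(a)+F(0))=(1+v \cdot s)\,v,
\]
and this also holds for $v=0$.
The left-hand side is linear in $v$, so $v \mapsto (v \cdot s)v$ is linear.
If $s \neq 0$, additivity fails for any $v$ and $v' \neq 0$ with $v \cdot s=1$ and $v' \cdot s=0$.
Hence $s=0$, and \eqref{eq:identity} follows.

Taking $G(a)=a$ in \eqref{eq:partition} gives $\sum_a (v \cdot \pi_F(a))\,a=0$.
Together with $s=0$, this shows that $v \cdot \pi_F$ is orthogonal to all affine functions, so its degree is at most $n-2$.
The last claim is obtained by taking the trace of the linear map in \eqref{eq:identity}.
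\end{proof}

\begin{corollary}\label{cor:transfer}
If $v \notin \Q_j^\perp$, then $\dg(v \cdot \pi_F) \geq n-j$.
\end{corollary}
\begin{proof}
Take $c \in \Q_j$ with $c \cdot v=1$.
Then $\sum_a (v \cdot \pi_F(a))(c \cdot F(a))=1$ by \eqref{eq:identity}, and \eqref{eq:duality} applies.
\end{proof}

The case $j=2$ is Theorem~\ref{thm:CT}.
We will show that $\Q_j$ is automatically large once $j$ reaches the following threshold.

\begin{definition}
We let $\theta(F)$ be the minimum of $j+2\log_2(r_j+1)$ over the integers $j \geq 1$.
\end{definition}

The choices $j=1$ and $j=2$ give
\begin{equation}\label{eq:theta}
\theta(F) \leq \min\set{1+2\log_2(n+1),\; 2+2\log_2(n-k+1)}.
\end{equation}

\begin{proposition}\label{prop:tail}
For every integer $d>\theta(F)$, at most $2^{\theta(F)-d-1}(2^n-1)$ nonzero vectors $a$ satisfy $\dg(\pi_F(a) \cdot F)=d$.
For every real $t \geq 0$, fewer than $2^{-t}(2^n-1)$ nonzero vectors $a$ satisfy $\dg(\pi_F(a) \cdot F)>\theta(F)+t$.
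\end{proposition}
\begin{proof}
Let $j$ attain the minimum defining $\theta(F)$, so that $d>j$.
The components of $F$ form a space of dimension $r_j$ modulo the functions of degree at most $j$, and $a$ is a linear structure of $\pi_F(a) \cdot F$.
The first claim is thus Theorem~\ref{thm:structures}, since $(r_j+1)^22^j=2^{\theta(F)}$.
For the second claim, let $d_0$ be the least integer greater than $\theta(F)+t$.
Then $\sum_{d \geq d_0}2^{\theta(F)-d-1}=2^{\theta(F)-d_0}<2^{-t}$.
\end{proof}

\subsection{Odd dimension}

We can now prove the first main result.

\begin{theorem}\label{thm:odd}
Let $n \geq 3$ be odd, and let $F$ be a crooked $(n,n)$-function.
Then
\[
\dg(F) \leq \theta(F) \leq \min\set{1+2\log_2(n+1),\; 2+2\log_2(n-k+1)},
\]
and every nonzero $v \in \F_2^n$ satisfies
\[
n-\theta(F) \leq \dg(v \cdot \pi_F) \leq n-2 .
\]
\end{theorem}
\begin{proof}
Let $d=\dg(F)$, and suppose that $d>\theta(F)$.
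The vectors $b$ with $\dg(b \cdot F)<d$ form a proper subspace, so at least $2^{n-1}$ components of $F$ have degree $d$.
As $\pi_F$ is a permutation, at least $2^{n-1}$ nonzero vectors $a$ satisfy $\dg(\pi_F(a) \cdot F)=d$.
But Proposition~\ref{prop:tail} allows at most $2^{\theta(F)-d-1}(2^n-1)<2^{n-1}$ of them, a contradiction.

Hence $\Q_{\theta(F)}=\F_2^n$.
The remaining claims follow from \eqref{eq:theta}, Corollary~\ref{cor:transfer} and Lemma~\ref{lem:identity}.
\end{proof}

\subsection{Even dimension}

When $n$ is even, $\pi_F$ is not a permutation, and Proposition~\ref{prop:tail} weights each component $b \cdot F$ by $|\E_b|-1$.
We therefore have to take the sizes of the spaces $\E_b$ into account.

\begin{theorem}\label{thm:even}
Let $n \geq 4$ be even, let $F$ be a crooked $(n,n)$-function, and put $\ell=\max_{b \neq 0}\dim \E_b$.
\begin{enumerate}
\item At least $2^n-2^{\min\set{\ell,\,n/2}}$ components of $\pi_F$ have degree at least $n-\theta(F)-1$.
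\item If $F$ has the classical Walsh spectrum, then every nonzero component of $\pi_F$ has degree at least $n-\theta(F)-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first claim, let $\mathcal C=\Q_{\theta(F)+1}$ and $s=\dim \mathcal C$.
By Corollary~\ref{cor:transfer}, it suffices to prove that $s \geq n-\min\set{\ell,n/2}$.
Proposition~\ref{prop:tail} with $t=1$ gives
\begin{equation}\label{eq:mass}
\sum_{b \in \mathcal C \setminus \set{0}}(|\E_b|-1) \geq 2^{n-1}.
\end{equation}
The left-hand side is less than $2^{s+\ell}$, so $s \geq n-\ell$.
This is enough if $\ell \leq \frac n2$.

Suppose that $\ell>\frac n2$.
As the spaces $\E_b$ intersect trivially, one of them has dimension $\ell$ and all others have dimension at most $\frac n2-1$.
We cannot have $\ell=n$, since $\pi_F$ would then be a nonzero constant outside $0$ and would have degree $n$.
So $\ell \leq n-2$, because $\ell$ is even.
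Now \eqref{eq:mass} implies $2^{n-2}+2^{s+n/2-1}>2^{n-1}$, that is, $s \geq \frac n2$.

For the second claim, put $D=\lfloor \theta(F)+2 \rfloor$.
Since $|\E_b| \leq 4$ for all $b \neq 0$, Proposition~\ref{prop:tail} with $t=2$ gives $3(|\Q_D|-1)>\frac34(2^n-1)$.
Hence $\dim \Q_D \geq n-1$.
By Corollary~\ref{cor:transfer}, the only case left is that of a nonzero $v$ with $\Q_D=\set{0,v}^\perp$.

Choose $c$ with $c \cdot v=1$, and let $f=c \cdot F$.
The set $R=\set{a : \dg(D_af) \leq D-1}$ is a linear subspace, because $D_{a+a'}f(x)=D_af(x+a')+D_{a'}f(x)$.
If $v \cdot \pi_F(a)=1$, then $c+\pi_F(a) \in \Q_D$, and $D_af$ differs from $D_a((c+\pi_F(a)) \cdot F)$ by a constant.
Thus $R$ contains the support of $v \cdot \pi_F$.
All derivatives of $f|_R$ have degree at most $D-1$, so $\dg(f|_R) \leq D$.
Composing $f|_R$ with a linear projection onto $R$, we obtain a function $g$ on $\F_2^n$ of degree at most $D$ that agrees with $f$ on the support of $v \cdot \pi_F$.
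By \eqref{eq:identity}, we have $\sum_a (v \cdot \pi_F(a))g(a)=1$, and \eqref{eq:duality} gives $\dg(v \cdot \pi_F) \geq n-D$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:transfer} and Proposition~\ref{prop:tail}, a component of $\pi_F$ of degree less than $n-\theta(F)-t$ has weight less than $2^{n-t}$.
Indeed, $v \in \Q_{\theta(F)+t}^\perp$ for such a component, so $\pi_F(a) \notin \Q_{\theta(F)+t}$ for every $a$ in its support.
A lower bound $\wt(v \cdot \pi_F) \geq 2^n/n^{O(1)}$ for all $v \neq 0$ would therefore extend both logarithmic bounds of Theorem~\ref{thm:odd} to even $n$, with other constants.
We have not been able to prove such a bound.
\end{remark}

\subsection{Cubic crooked functions}

For cubic functions, the exact value $n-2$ can be reached without using a quadratic component.

\begin{theorem}\label{thm:cubic}
Let $n \geq 3$, and let $F$ be a cubic crooked $(n,n)$-function such that $n-k$ is odd.
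Then at least $2^n-2^{n-k-1}$ components of $\pi_F$ have degree $n-2$.
Consequently, $\dg(\pi_F)=n-2$ for every cubic crooked function in odd dimension.
\end{theorem}
\begin{proof}
Adding a constant to $F$ does not change $\pi_F$, and composing $F$ on the left with a linear permutation only permutes the components of $\pi_F$.
So we may assume that $F(0)=0$ and that $\Q_2$ is spanned by the first $k$ standard basis vectors $e_1,\dots,e_k$.
Write the ANF of $F$ as $F^{(1)}+F^{(2)}+F^{(3)}$, with $F^{(i)}$ homogeneous of degree $i$.

Fix $a \in \F_2^n$.
The polynomial $\pi_F(a) \cdot (F(x+a)+F(x))$ has degree at most $1$ in each variable $x_i$, and it defines a constant function on $\F_2^n$.
It is therefore a constant polynomial.
Substituting $x=za$ for an indeterminate $z$, we find that
\[
\sum_{i=1}^3\big((1+z)^i+z^i\big)\,\pi_F(a) \cdot F^{(i)}(a) \in \F_2[z]
\]
is constant.
Its coefficient of $z^2$ is $\pi_F(a) \cdot F^{(3)}(a)$, which must thus be $0$.

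Since $\dg(\pi_F) \leq n-2$, the linear part $F^{(1)}$ does not contribute to the sums in Lemma~\ref{lem:identity}.
That lemma now gives
\[
\sum_{i=1}^n \tau_i=n \bmod 2, \qquad \text{where} \quad \tau_i=\sum_a (e_i \cdot \pi_F(a))\,(e_i \cdot F^{(2)}(a)).
\]
For $i \leq k$, we have $e_i \cdot F^{(3)}=0$, so $\tau_i=1$ by \eqref{eq:identity}.
As $n-k$ is odd, there is an $i>k$ with $\tau_i=1$, and then $\dg(e_i \cdot \pi_F)=n-2$ by \eqref{eq:duality}.

The vectors $v$ with $\dg(v \cdot \pi_F)<n-2$ form a subspace.
It lies in $\Q_2^\perp=\langle e_{k+1},\dots,e_n\rangle$ by Corollary~\ref{cor:transfer}, and it does not contain $e_i$.
So its dimension is at most $n-k-1$.
For the last claim, use this if $k=0$ and Corollary~\ref{cor:transfer} if $k \geq 1$.
\end{proof}

\begin{openp}
Can $\theta(F)$ be replaced by an absolute constant in Theorem~\ref{thm:odd}?
In particular, does every nonzero component of $\pi_F$ have degree $n-2$ for every crooked function?
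By Remark~\ref{rem:sharp}, this cannot be achieved by strengthening Theorem~\ref{thm:structures} for arbitrary spaces of Boolean functions.
\end{openp}

\section{The inverse of the ortho-derivative of a quadratic APN function}\label{sec:inverse}

Let $n \geq 3$ be odd, and let $F$ be a quadratic APN $(n,n)$-function.
Removing the affine part of $F$ does not change $\pi_F$, so we assume that $F(x)=\sum_{i<j}x_ix_jf_{ij}$ with $f_{ij} \in \F_2^n$.
We label the edge $\set{i,j}$ of the complete graph on $[n]$ by the linear form $\ell_{ij}=b \cdot f_{ij} \in \F_2[b_1,\dots,b_n]$.
For a set $\Gamma$ of edges, $\ell_\Gamma$ denotes the product of their labels.
For $S \subseteq [n]$ of even size, let
\[
P_S=\sum_{M}\ell_M,
\]
where $M$ runs over the perfect matchings of $S$, and $P_\emptyset=1$.
Thus $P_S$ is the Pfaffian of the principal submatrix indexed by $S$ of the alternating matrix $(\ell_{ij})$.

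For an alternating matrix of odd order $n$, the vector of principal Pfaffians of order $n-1$ lies in the kernel, and it is nonzero exactly when the rank is $n-1$.
This classical fact has also been applied to quadratic APN functions by Fukui \cite{Fuk}.
For $b \neq 0$, the kernel of $(\ell_{ij}(b))$ is $\E_b=\{0,\pi_F^{-1}(b)\}$.
Hence
\begin{equation}\label{eq:pfaffian}
\pi_F^{-1}(b)=\big(P_{[n] \setminus \set{1}}(b),\dots,P_{[n] \setminus \set{n}}(b)\big)
\end{equation}
for all $b \in \F_2^n$, both sides being $0$ at $b=0$.

We compute in the ring $\Lambda=\F_2[b_1,\dots,b_n]/(b_1^2,\dots,b_n^2)$, where every linear form has square zero.
A homogeneous polynomial of degree $e \geq 1$ is nonzero in $\Lambda$ if and only if the Boolean function it defines has algebraic degree $e$, since its image in $\Lambda$ is the degree $e$ part of the ANF.
The next lemma uses the cancellation of cycles in characteristic $2$, a device familiar from algorithms for Hamiltonicity (see, e.g., \cite{Bjo}).

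\begin{lemma}\label{lem:paths}
Let $S,S' \subseteq [n]$ have even size and symmetric difference $\set{i,j}$.
Then $P_SP_{S'}=\sum_\Gamma \ell_\Gamma$ in $\Lambda$, where $\Gamma$ runs over the paths with endpoints $i,j$ and vertex set $S \cup S'$.
\end{lemma}
\begin{proof}
Expand the product as a sum over pairs $(M,M')$ of perfect matchings of $S$ and $S'$.
Pairs with a common edge contribute $0$.
For any other pair, $i$ and $j$ have degree $1$ in $M \cup M'$, and all other vertices of $S \cup S'$ have degree $2$.
So $M \cup M'$ is the disjoint union of a path from $i$ to $j$ and some number $c$ of even cycles.
The edges alternate between $M$ and $M'$.
Their assignment is forced on the path, whose first edge belongs to the matching that covers $i$, and there are two choices on each cycle.
The same graph thus arises from exactly $2^c$ pairs, and only the terms with $c=0$ remain.

Conversely, take a path from $i$ to $j$ with vertex set $S \cup S'$, and assign its edges alternately, starting as above.
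Both matchings cover $S \cap S'$, and $i$ is covered by the correct one.
Since $|S|$ and $|S'|$ are even, so is $j$.
Hence every such path occurs.
\end{proof}

\begin{theorem}\label{thm:inverse}
Let $n \geq 3$ be odd, and let $F$ be a quadratic APN $(n,n)$-function.
Then $\dg(u \cdot \pi_F^{-1})=\frac{n-1}{2}$ for every nonzero $u \in \F_2^n$.
\end{theorem}
\begin{proof}
For a linear permutation $A$, the ortho-derivative of $F \circ A$ is $\pi_F \circ A$, with inverse $A^{-1} \circ \pi_F^{-1}$.
So we may assume that $u=e_n$, and that $F$ is normalized as above.
By \eqref{eq:pfaffian}, we must show that $P_{[n-1]}$, which is homogeneous of degree $\frac{n-1}{2}$, is nonzero in $\Lambda$.

By \eqref{eq:pfaffian} again, the Boolean function $b \mapsto b \cdot F(\pi_F^{-1}(b))$ is defined by the polynomial
\[
T=\sum_{i<j}\ell_{ij}\,P_{[n] \setminus \set{i}}\,P_{[n] \setminus \set{j}},
\]
which is homogeneous of degree $n$.
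Lemma~\ref{lem:identity} gives $\sum_b T(b)=\sum_a \pi_F(a) \cdot F(a)=1$, as $n$ is odd.
So this function has algebraic degree $n$, and $T \neq 0$ in $\Lambda$.

Let $H=\sum_C \ell_C$, where $C$ runs over the Hamiltonian cycles of the complete graph on $[n]$.
By Lemma~\ref{lem:paths}, the term of $T$ indexed by $i<j$ is the sum of $\ell_C$ over the Hamiltonian cycles containing the edge $\set{i,j}$.
Each cycle has $n$ edges, so $T=nH=H$ in $\Lambda$.

We now group the Hamiltonian cycles according to the two neighbours $i<j$ of the vertex $n$.
Deleting this vertex leaves a path from $i$ to $j$ with vertex set $[n-1]$.
Lemma~\ref{lem:paths}, with $S=[n-1]$ and $S'=S \setminus \set{i,j}$, therefore gives
\[
H=P_{[n-1]}\sum_{i<j<n}\ell_{in}\,\ell_{jn}\,P_{[n-1] \setminus \set{i,j}} \quad \text{in } \Lambda .
\]
Since $H \neq 0$, we conclude that $P_{[n-1]} \neq 0$ in $\Lambda$.
\end{proof}

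\begin{remark}
We have $P_{[n-1]}(b)=1$ exactly when $b \cdot F$ is bent on the hyperplane $x_n=0$, or equivalently on its complement.
So for a quadratic APN function in odd dimension and any affine hyperplane, the indicator of the set of components that are bent on this hyperplane has degree exactly $\frac{n-1}{2}$.
This is the odd-dimensional counterpart of the equality proved in \cite[Section 6]{CT} for the bent components in even dimension.
For non-quadratic crooked functions, \cite[Open Problem 5.7]{CT} remains open.
\end{remark}

\end{document}
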